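# A short proof of the local characterization of the Baby Monster graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov, Pasechnik and Shpectorov proved that the Baby Monster graph is the only connected graph that is locally the commuting graph of the central involutions of ${}^2E_6(2)$. We give a short proof. We show that isomorphisms between neighbourhoods of vertices can be continued along edges, consistently around triangles. This avoids the determination of the common neighbourhoods of vertices at distance two, and all the classification theorems used for it.

## 1. Introduction

Graphs are simple and need not be finite. We write $\Gamma(x)$ for the subgraph induced on the neighbours of $x$, and put
$$N[x]=\{x\}\cup\Gamma(x),\qquad N[x,y]=N[x]\cap N[y],\qquad N[x,y,z]=N[x,y]\cap N[z].$$
A graph is *locally $\Delta$* if $\Gamma(x)\cong\Delta$ for all $x$. It is *simply connected* if its clique complex is connected and simply connected.

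Throughout, $\Delta$ is the commuting graph of the central (long root) involutions of $L={}^2E_6(2)$. The *Baby Monster graph* $\Theta$ has as vertices the $\{3,4\}$-transpositions of the Baby Monster $B$. Two are adjacent when their product is a central involution.

**Theorem 1** (Ivanov–Pasechnik–Shpectorov [IPS]). *Every connected graph that is locally $\Delta$ is isomorphic to $\Theta$.*

The geometric form of this theorem, also due to [IPS], is deduced in Section 7.

**Previous work.** Ivanov [I92] proved Theorem 1 under the hypothesis that the stabilizer of each vertex $x$ in $\operatorname{Aut}\Gamma$ induces a group containing $L$ on $\Gamma(x)$. The achievement of [IPS] was to remove this hypothesis. That proof determines the common neighbourhoods of all pairs at distance two, uses them to construct automorphisms, and then applies Ivanov's theorem. It relies on:

- Cuypers' characterization of the graph on 2300 vertices for $Co_2$;
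- Pasechnik's characterization of the Fischer graph for $Fi_{22}$;
- the conjugacy of the subgroups $Fi_{22}$ of $\operatorname{Aut}L$ (Norton) and their orbits on $\Delta$ (Ivanov–Saxl);
- Yoshiara's determination of the universal embedding of the dual polar space of $U_6(2)$.

I know of no other proof. A smaller analogue of the theorem is treated in [IW].

**What is new.** The proof below uses none of the four items just listed. Its main step is a continuation theorem (Proposition 11), which rests on the following observation. If $xyz$ is a triangle, the relations among root involutions seen at $x$ and at $y$ determine those seen at $z$. Every computation takes place within the neighbourhoods of the vertices of a clique.

Short and long triangles, their parity rule, the local reflections and the group $J$ below all occur in [IPS, §§3, 8]. We prove what we need about them. The continuation scheme is modelled on the classical monodromy argument for locally symmetric spaces; see [ST] for related arguments for graphs.

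**What is quoted.** We use three published inputs.

1. The standard properties of the building of $L$, listed in Section 2.
2. The incidence matrix of $PG(2,4)$ has rank 10 over $\mathbb F_2$ [GM].
3. The graph $\Theta$ is locally $\Delta$, has diameter 3, and is simply connected [I92], [I99, Chapter 5].

Simple connectedness is a statement about the single known graph $\Theta$, and is a special case of the theorem of Ivanov that [IPS] uses in full. Indeed, vertex stabilizers lift to the universal cover of $\Theta$, so that cover is isomorphic to the finite graph $\Theta$ and has one sheet.

## 2. The graph $\Delta$

The following facts are standard; see [T], [Coh], [Coo], [ATLAS], and [AB] for (F6).

**(F1)** The vertices of $\Delta$ are the *points* of a building of type $F_4$. Its other elements, the *lines*, *planes* and *symplecta*, are sets of points, and incidence is inclusion. The lines are the triples of points of the form $\{p,q,pq\}$. Two points commute if and only if they lie in a common symplecton. Distinct commuting points $p,q$ that are not collinear are called *symplectic*. They lie in a unique symplecton $S(p,q)$.

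**(F2)** A symplecton $S$ generates an elementary abelian group of order $2^8$. It consists of the 119 nonzero singular vectors of a nondegenerate quadratic form of minus type on this group, and its lines and planes are the totally singular ones. We write $\beta$ for the bilinear form. Thus distinct $u,v\in S$ are collinear exactly when $\beta(u,v)=0$.

**(F3)** The lines, planes and symplecta $X$ through a point $p$ correspond, reversing inclusion, to the totally isotropic subspaces $W_X$ of dimensions $3,2,1$ of a nondegenerate Hermitian space $W=\mathbb F_4^6$. In particular, the planes and symplecta on a line form a projective plane $PG(2,4)$.

**(F4)** A point that commutes with all points of a line lies in a symplecton with that line. (This can be read off in an apartment containing both.)

**(F5)** The automorphism group of the building, and of its collinearity graph, is $F=\operatorname{Aut}L$. It is transitive on points. The stabilizer $F_p$ induces the full automorphism group $P\Gamma U_6(2)$ of the residue in (F3). The kernel $Q$ is extraspecial of order $2^{21}$, has centre $\langle p\rangle$, and is generated by the points collinear with $p$.

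**(F6)** The collinearity graph is connected, and the building is simply connected (Solomon–Tits).

Fix a point $p$. Let $\Pi_1$ and $\Pi_2$ be the sets of its collinear and symplectic neighbours, respectively.

**Lemma 1.**

(a) *Points $u\in\Pi_1$ and $v\in\Pi_2$ commute if and only if $u\in S(p,v)$. In that case $v$ is collinear with exactly one of $u$ and $up$.*

(b) *Let distinct $u,u'\in\Pi_1$ lie on the lines $\ell,m$ through $p$. They have $64n$ common neighbours in $\Pi_2$, where $n=21,5,1,0$ according as $\dim(W_\ell\cap W_m)=3,2,1,0$. They are collinear exactly when $n\ge5$.*

(c) *A collinear pair has fewer common neighbours in $\Delta$ than a symplectic pair. Hence $\operatorname{Aut}\Delta=F$.*

(d) *The pointwise stabilizer of $N[p]$ in $F$ is $\langle p\rangle$.*

(e) *Every closed walk in $\Delta$ can be contracted using triangles that are not lines.*

*Proof.* (a) Apply (F4) to the line $\{p,u,up\}$, and note that $\beta(p,v)=1$.

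(b) There are $n$ symplecta containing $\ell$ and $m$, each with 64 points in $\Pi_2$. Now use (a). By (F4) and (F2), $u$ and $u'$ are collinear exactly when $\ell$ and $m$ are equal or coplanar.

(c) By (F3) and (F4), a collinear pair has at most $21\cdot117=2457$ common neighbours.

Let $v\in\Pi_2$. By (F3), there are 180 symplecta $T$ meeting $S(p,v)$ in a plane $\pi$ through $p$. For each of them, $v$ is collinear with all points of a line $m\subset\pi$ not containing $p$. The other four planes of $T$ on $m$ contain 16 points of $\Pi_2$. These commute with $v$, since any two planes on $m$ lie in a symplecton. So $p$ and $v$ have at least $180\cdot16=2880$ common neighbours.

(d) An element of this stabilizer lies in $Q$ and centralizes $Q$.

(e) Choosing a point in each element of the building defines a simplicial map from the building to the clique complex of $\Delta$. A closed walk $p_0,p_1,\dots$ is homotopic to the image of a closed path $p_0,S_1,p_1,S_2,\dots$, where $S_i$ is a symplecton containing $p_{i-1}$ and $p_i$. So it is contractible by (F6). A triangle that is a line can be replaced by the three triangles it forms with another point of a plane containing it. ∎

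## 3. Symmetries of $N[p]$

Let $J$ be the group of permutations of $N[p]\subset\Delta$ that fix $p$ and preserve both commuting and collinearity. Let $A$ and $\bar Q$ be the images of $F_p$ and $Q$ in $J$. By Lemma 1(d), $|\bar Q|=2^{20}$.

By Lemma 1(a,b), $J$ permutes the lines through $p$. It also permutes the planes and symplecta through $p$, regarded as sets of such lines. Let $H$ be the kernel of this action. By (F5),
$$J=AH,\qquad A\cap H=\bar Q.$$
For $g\in H$ and a line $m$ through $p$, put $h_g(m)=1\in\mathbb F_2$ if $g$ interchanges the two points of $m\setminus\{p\}$, and $h_g(m)=0$ otherwise.

Let $S$ be a symplecton through $p$, and write $\langle S\rangle$ additively. The lines of $S$ through $p$ are the nonzero singular vectors of the 6-dimensional space $V_S=p^\perp/\langle p\rangle$, and they span it.

**Lemma 2.** *For $g\in H$, the function $h_g$ on these lines extends to a linear form on $V_S$. A point $v\in S\cap\Pi_2$ is fixed by $g$ if and only if this form is zero. In particular, $g\mapsto h_g$ is an injective homomorphism.*

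*Proof.* We have $gv\in S\cap\Pi_2$. For $u\ne p$ on a line $m\subset S$ through $p$,
$$\beta(u,v)=\beta(gu,gv)=\beta(u,gv)+h_g(m).$$
So the form is $\beta(\,\cdot\,,v+gv)$. It is zero exactly when $gv\in\{v,v+p\}$, and $v+p$ is nonsingular. ∎

Fix a line $\ell$ through $p$, and let $K$ be the union of the planes on $\ell$. Any two of these planes lie in a symplecton, so $E=\langle K\rangle$ is an elementary abelian subgroup of $Q$. Let $H_0$ and $H_1$ be the pointwise stabilizers in $H$ of $\ell$ and of $K$.

For a symplecton $S\supset\ell$, the five planes of $S$ on $\ell$ are the nonzero singular vectors of $\ell^\perp/\langle\ell\rangle$, a 4-dimensional space of minus type. These five vectors span the space and have sum zero.

**Lemma 3.** *The group $H_1$ has order $2^{10}$ and lies in $\bar Q$. At most two elements $g\in H$ satisfy $h_g(m)=0$ for all $m$ with $W_m\cap W_\ell\ne0$.*

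*Proof.* Write $W=\mathbb F_4^3\oplus\mathbb F_4^3$ with form $s^*t'+t^*s'$ and $W_\ell=\{(s,0)\}$, where $*$ denotes conjugate transpose. Let $g\in H_1$ and $h=h_g$. Then $h(m)=0$ whenever $\dim(W_m\cap W_\ell)\ge2$.

For each symplecton $S\supset\ell$, the form in Lemma 2 vanishes on the hyperplane of $V_S$ orthogonal to $\ell$, so it is constant off that hyperplane. Thus $h$ takes a constant value $c(a)$ on the lines $m$ with $W_m\cap W_\ell=\langle(a,0)\rangle$.

The remaining lines correspond to the subspaces $\{(Mt,t)\}$, where $M$ runs over the Hermitian $3\times3$ matrices. These matrices form a 9-dimensional $\mathbb F_2$-space, spanned by the matrices $aa^*$ with $a\ne0$. The subspaces for $M$ and $M+aa^*$ meet in a 2-space. The third totally isotropic 3-space on that 2-space meets $W_\ell$ in $\langle(a,0)\rangle$. By Lemma 2, $h$ sums to zero over the three lines through $p$ in a plane, so
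$$h(M+aa^*)=h(M)+c(a).$$
Hence $h$ is an affine function of $M$. This affine function determines $c$, and so determines $g$. Therefore $|H_1|\le2^{10}$. If $c=0$ the function is constant, which proves the last assertion.

Finally, a maximal abelian subgroup of $Q$ containing $E$ has order $2^{11}$ and induces $2^{10}$ elements of $H_1$. ∎

The next three lemmas are all that we need about $J$.

**Lemma 4 (rigidity).** *For $q\in\Delta(p)$, the pointwise stabilizer of $N[p,q]$ in $J$ has order two and is generated by conjugation by $q$.*

*Proof.* Conjugation by $q$ is a nontrivial element of this stabilizer $R$, by Lemma 1(d). We show that $|R|\le2$.

Suppose that $p$ and $q$ lie on a line $\ell$. Then $R$ fixes pointwise every line $m$ with $W_m\cap W_\ell\ne0$. Let $\langle a\rangle$ be an isotropic 1-space of $W$. It is the intersection of the spaces $\langle a,b\rangle$ with $0\ne b\in a^\perp\cap W_\ell$, and each of these is an intersection of such spaces $W_m$. Hence $R\le H$, and Lemma 3 applies.

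Suppose that $q\in\Pi_2$, and let $W_{S(p,q)}=\langle a\rangle$. By the proof of Lemma 1(c), $R$ fixes a point of $T\cap\Pi_2$ for every symplecton $T$ with $W_T\subset a^\perp$. So $R$ fixes all isotropic 1-spaces of $a^\perp$. The only elements of $P\Gamma U_6(2)$ that do so are the identity and the unique transvection with centre $\langle a\rangle$. If $g\in R\cap H$, then $h_g$ vanishes on all these symplecta $T$, by Lemma 2. Every line through $p$ lies in one of them, so $g=1$. ∎

**Lemma 5 (extension criterion).** *Let $g\in J$. Suppose that every relation $u_1\cdots u_k=1$ with $u_i\in K$ implies $g(u_1)\cdots g(u_k)=1$. Then $g\in A$.*

*Proof.* Composing with an element of $A$ preserves the hypothesis, so assume $g\in H$. Then $g|_K$ extends to an endomorphism $\hat g$ of $E$, and $e\mapsto e\,\hat g(e)$ is a homomorphism $E/\langle p\rangle\to\langle p\rangle$. Since $Q$ is extraspecial, this homomorphism has the form $e\mapsto[e,s]$ with $s\in Q$. So $g$ agrees on $K$ with conjugation by $s$, and $g\in\bar QH_1=\bar Q$. ∎

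**Lemma 6.** *Any two elements of $J\setminus A$ lie in the same double coset of $A$.*

*Proof.* Let $g\in H_0$, and let $\pi$ be a plane on $\ell$. By Lemma 2, $h_g$ takes the same value $\bar h_g(\pi)$ on the two other lines of $\pi$ through $p$. Thus $\bar h_g$ is a function on the 21 points of $PG(2,4)$. Again by Lemma 2, it sums to zero over the five planes in any symplecton on $\ell$, that is, over every line of $PG(2,4)$.

The functions with this property form a space $C$ of dimension $21-10=11$. The map $g\mapsto\bar h_g$ has kernel $H_1$. Since $\ell$ is not central in $Q$, we have $H=H_0\bar Q$ and $|H_0\cap\bar Q|=2^{19}$. By Lemma 3, the image $C_0$ of $H_0\cap\bar Q$ has dimension 9, and $H/\bar Q$ embeds in the 2-dimensional space $C/C_0$. This embedding commutes with the stabilizer of $\ell$ in $A$.

That stabilizer contains an element $s$ inducing a Singer cycle on $PG(2,4)$. The functions on the 21 points form the regular $\mathbb F_2$-module of a cyclic group of order 21, which has just one trivial composition factor. So $s$ acts on $C/C_0$ with order three and is transitive on its nonzero vectors. Hence $A$ is transitive on the nontrivial elements of $H/\bar Q$. As $J=AH$, the lemma follows. ∎

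## 4. Triangles and reflections

Let $\Gamma$ be locally $\Delta$. By Lemma 1(c), each $\Gamma(x)$ carries a canonical copy of the building. Call a triangle $xyz$ *short* if $y,z$ are collinear in $\Gamma(x)$, and *long* otherwise. By the same lemma, this *type* is determined by $|N[x,y,z]|$. So it does not depend on the order of the vertices.

For $u\in\Gamma(x)$, let $\rho^x_u$ be the automorphism of $N[x]$ given by conjugation by the root involution $u$ of $\Gamma(x)$. These *reflections* generate a copy of $L$. By Lemma 1(d), $\rho^x_u$ is the unique nontrivial automorphism of $N[x]$ that fixes $N[x,u]$ pointwise. Put $\rho^x_x=1$.

**Lemma 7.**

(a) *If $\{y,u,v\}$ is a line of $\Gamma(x)$, then $\{x,u,v\}$ is a line of $\Gamma(y)$.*

(b) *Every 4-clique contains an even number of short triangles.*

(c) *If $xy$ is an edge and $u\in N[x,y]$, then $\rho^x_u$ and $\rho^y_u$ agree on $N[x,y]$.*

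*Proof.* Let $xyu$ and $xyv$ be distinct short triangles. Count the common neighbours $t$ of $x,y,u,v$ for which $xyt$ is long, using Lemma 1(b) first in $\Gamma(x)$ and then in $\Gamma(y)$. The value of $n$ is the same in both. This proves (a). It also shows that $xuv$ is a short triangle if and only if $yuv$ is. So no 4-clique has exactly three short triangles.

Suppose that $xyu$ is the only short triangle in a clique $\{x,y,u,v\}$. Let $\{y,u,w\}$ be a line of $\Gamma(x)$, so that $\{x,u,w\}$ is a line of $\Gamma(y)$. By Lemma 1(a), both $xvw$ and $yvw$ are short. Then $\{x,y,v,w\}$ has exactly three short triangles, a contradiction. This proves (b).

By (b), the types of the triangles through $y$ determine those of all triangles in $N[y]$. So $\rho^y_u$ preserves all of these types. For $u\ne x,y$, its restriction to $N[x,y]$ therefore belongs to the group $J$ of the point $y$ of $\Gamma(x)$. This restriction fixes $N[x,y,u]$ pointwise, and it is nontrivial because $\rho^y_u\ne\rho^y_x$. Lemma 4 gives (c). For $u\in\{x,y\}$, both restrictions are trivial. ∎

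## 5. Continuation

Let $\Gamma$ and $\Gamma'$ be locally $\Delta$. A *germ at* $x\in\Gamma$ is an isomorphism $f_x:N[x]\to N[x']$ sending $x$ to some vertex $x'\in\Gamma'$. Germs conjugate reflections to reflections. By Lemma 7(b), they preserve the types of all triangles in their domains.

Germs $f_x,f_y$ at adjacent vertices *match* if they agree on $N[x,y]$.

**Lemma 8.** *Suppose that $f_y$ matches $f_x$.*

(a) *The germs at $y$ matching $f_x$ are exactly $f_y$ and $f_y\rho^y_x$.*

(b) *If $xyz$ is a triangle and $f_z$ also matches $f_x$, then $f_y$ matches exactly one of $f_z$ and $f_z\rho^z_x$.*

*Proof.* Part (a) is Lemma 1(d). In (b), $f_z^{-1}f_y$ is an automorphism of $N[y,z]$ that preserves types and fixes $N[x,y,z]$ pointwise. Apply Lemma 4 in $\Gamma(z)$. ∎

The next lemma is the key step.

**Lemma 9.** *If $f_x$ matches a germ at one neighbour of $x$, then it matches a germ at every neighbour of $x$.*

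*Proof.* The collinearity graph of $\Gamma(x)$ is connected. So it suffices to take a short triangle $xyz$ and a germ $f_y$ matching $f_x$, and to find a germ at $z$ matching $f_x$. Write $u'=f_x(u)$.

In $\Gamma(z)$, let $K$ be the union of the planes on the line through $x$ and $y$. Then $K\subset N[x,y,z]$. Suppose that $u_1,\dots,u_k\in K$ satisfy $\rho^z_{u_1}\cdots\rho^z_{u_k}=1$, and put
$$w=\rho^{z'}_{u_1'}\cdots\rho^{z'}_{u_k'}.$$
By Lemma 7(c), the product $\rho^x_{u_1}\cdots\rho^x_{u_k}$ is trivial on $N[x,z]$. Conjugating by $f_x$ and applying Lemma 7(c) in $\Gamma'$, we find that $w$ is trivial on $N[x',z']$. Since $f_y$ agrees with $f_x$ on $K\cup\{z\}$, the same argument with $f_y$ shows that $w$ is trivial on $N[y',z']$. Therefore
$$w\in\langle\rho^{z'}_{x'}\rangle\cap\langle\rho^{z'}_{y'}\rangle=1.$$

Choose any germ $e$ at $z$ with $e(z)=z'$ and $e(x)=x'$. The restriction of $e^{-1}f_x$ to $N[x,z]$ belongs to the group $J$ of the point $x$ of $\Gamma(z)$. We have just verified the hypothesis of Lemma 5 for it. So it extends to an automorphism $a$ of $N[z]$, and $ea$ matches $f_x$. ∎

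A *sheet at $x$* is a family of germs $(f_u)_{u\in N[x]}$ that match along every edge of $N[x]$.

**Lemma 10.** *Every matching pair $f_x,f_y$ belongs to a unique sheet at $x$.*

*Proof.* Form the graph whose vertices are the germs matching $f_x$, two being adjacent when they match. By Lemmas 8 and 9, it is a double cover of the graph $\Gamma(x)$. It suffices to show that this cover is trivial, for then the sheet consists of $f_x$ and the component of $f_y$.

Suppose that the cover is nontrivial over a triangle $uvt$ of $\Gamma(x)$. Choose $f_u$ matching $f_x$, and then $f_v$ and $f_t$ each matching both $f_x$ and $f_u$. By assumption $f_v$ does not match $f_t$. By Lemma 8(b), applied twice, $f_v$ matches both $f_t\rho^t_x$ and $f_t\rho^t_u$. Lemma 8(a) now gives $\rho^t_x\rho^t_u=\rho^t_v$.

Thus $\{x,u,v\}$ is a line of $\Gamma(t)$, and by Lemma 7(a), $\{t,u,v\}$ is a line of $\Gamma(x)$. So the cover is trivial over every triangle that is not a line. By Lemma 1(e) it is trivial. ∎

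**Proposition 11.** *If $\Gamma$ is simply connected, every matching pair extends to a map $\varphi:\Gamma\to\Gamma'$ whose restriction to each $N[x]$ is a germ.*

*Proof.* Along an edge $xy$, transport a sheet at $x$ to the unique sheet at $y$ with the same germs at $x$ and $y$. Transport along $yx$ is the inverse operation.

Let $xyz$ be a triangle. By Lemma 8, any two of the germs $f_x,f_y,f_z$ of a sheet determine the third. So all three are unchanged by transport along the sides, and transport around the triangle is the identity.

As $\Gamma$ is simply connected, transport is independent of the path. Starting from the given pair, we obtain a germ $f_x$ at every vertex, and these match along every edge. Put $\varphi(x)=f_x(x)$. Then $\varphi$ agrees with $f_x$ on $N[x]$. ∎

## 6. Proof of Theorem 1

It remains to find one matching pair.

**Lemma 12.** *For any edges $xy$ of $\Gamma$ and $x'y'$ of $\Gamma'$, there is a matching pair $f_x,f_y$ sending $x,y$ to $x',y'$.*

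*Proof.* Choose isomorphisms $i_x:\Gamma(x)\to\Delta$ and $i_y:\Gamma(y)\to\Delta$ with $i_x(y)=i_y(x)=p$. Then $\gamma=i_yi_x^{-1}$ is an automorphism of the graph $\Delta(p)$ preserving $\Pi_1$ and $\Pi_2$. Extend it by fixing $p$. By Lemma 7(b), $\gamma$ preserves collinearity within $\Pi_1$ and within $\Pi_2$. On the edges between $\Pi_1$ and $\Pi_2$, it interchanges "collinear" and "symplectic".

Let $\sigma$ send each $u\in\Pi_1$ to $up$ and fix $\Pi_2\cup\{p\}$. By Lemma 1(a,b), $\sigma$ has the same properties as $\gamma$. Hence $j=\sigma\gamma\in J$. Since $\sigma$ commutes with $A$, changing $i_x$ and $i_y$ replaces $j$ by an arbitrary element of $AjA$.

*We claim that $j\notin A$.* Otherwise we may arrange that $\gamma=\sigma$. Extend $\theta=i_y^{-1}i_x$ by $x\mapsto y$, obtaining a germ at $x$ from $\Gamma$ to itself. It interchanges $x$ and $y$, and it acts on $\Gamma(x)\cap\Gamma(y)$ as the involution $i_x^{-1}\sigma i_x$. So $\theta$ matches the germ $\theta^{-1}$ at $y$, and it fixes every $u$ for which $xyu$ is long.

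Choose $v$ with $xyv$ long. By Lemma 9, $\theta$ matches a germ $\tau$ at $v$. This germ fixes $v$, and it induces an automorphism of $\Gamma(v)$ interchanging the symplectic points $x$ and $y$. If a point $u$ of $\Gamma(v)$ is symplectic to both $x$ and $y$, then $xyu$ is long by Lemma 7(b), so $\tau$ fixes $u$.

In the symplecton $S(x,y)$ of $\Gamma(v)$, choose a line $\ell$ orthogonal to both $x$ and $y$. This is possible because $\{x,y\}^\perp$ has Witt index two. The points $x$ and $y$ lie in two different planes on $\ell$. Let $\pi$ be any of the other 19 planes on $\ell$. The points of $\pi\setminus\ell$ commute with $x$ and $y$ by (F3). They are collinear with neither, since planes are maximal singular subspaces of symplecta. So $\tau$ fixes these points, and hence fixes $\pi$.

Thus $\tau$ fixes $\ell$ and induces a collineation of $PG(2,4)$ that interchanges two points and fixes the other 19. This is impossible, because each of the two points is the intersection of two lines spanned by fixed points. The claim follows.

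The claim applies equally to the edge $x'y'$. By Lemma 6, we can therefore choose the four isomorphisms so that $i_yi_x^{-1}=i_{y'}i_{x'}^{-1}$ on $\Delta(p)$. Then $i_{x'}^{-1}i_x$ and $i_{y'}^{-1}i_y$ define matching germs. ∎

*Proof of Theorem 1.* Let $\Gamma$ be connected and locally $\Delta$. Lemma 12 and Proposition 11 give a map $\varphi:\Theta\to\Gamma$ that takes each $N[a]$ isomorphically onto $N[\varphi(a)]$. It is surjective because $\Gamma$ is connected.

Suppose that $\varphi(a)=\varphi(d)$ with $a\ne d$. Then $a$ and $d$ lie in no common closed neighbourhood. Since $\Theta$ has diameter 3, they are joined by a geodesic $a,b,c,d$. Now $\varphi(a)=\varphi(d)$ is adjacent to $\varphi(c)$, and $\varphi$ is an isomorphism on $N[b]$. So $a$ is adjacent to $c$, a contradiction. Hence $\varphi$ is bijective, and therefore an isomorphism. ∎

**Remark.** If one quotes Ivanov's theorem in full, as [IPS] does, Lemmas 6 and 12 can be omitted. On the universal cover of $\Gamma$, apply Proposition 11 to the matching pair $(\mathrm{id}_{N[x]},\rho^y_x)$. The resulting map is a covering of a simply connected complex, hence an automorphism. So every reflection extends to an automorphism, and Ivanov's theorem identifies the cover with $\Theta$. The diameter argument finishes the proof as before.

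## 7. The geometric form

Following [IPS], consider residually connected geometries of rank five with diagram $c.F_4(4)$ in which the residue of each element of type 1 is the building of $L$. The elements of types 1 and 2 are the vertices and edges of a connected graph $\Gamma$. The stroke $c$ means that the vertices and edges incident with an element of type 3 form a complete graph. We take conditions (a) and (b) of [IPS] in the graph form in which they are used there:

- **(a)** $\Gamma$ has no multiple edges.
- **(b)** The vertices and edges incident with an element of type 5 form a complete subgraph, and every triangle lies in such a subgraph.

The Baby Monster geometry $\mathcal E(B)$ satisfies these conditions, and its graph is $\Theta$.

**Theorem 2** ([IPS]). *Every such geometry $\mathcal E$ satisfying (a) and (b) is isomorphic to $\mathcal E(B)$.*

*Proof.* By (a), the neighbours of a vertex $x$ correspond to the points of its residue. By (b), two of them are adjacent exactly when they lie in a common symplecton. So $\Gamma$ is locally $\Delta$, and $\Gamma\cong\Theta$ by Theorem 1.

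The vertices and edges incident with an element of type 4 also form a complete graph. Indeed, this graph is connected, and any two of its edges at a vertex lie in an element of type 3 incident with the given element. Consequently the elements incident with $x$ have as vertex sets the sets $\{x\}\cup X$, where $X$ is a point, line, plane or symplecton of $\Gamma(x)$.

Working in the residue of a vertex, we see that elements are determined by their vertex sets and that incidence is inclusion. By Lemma 1(c), these sets are determined by the graph. So an isomorphism $\Gamma\to\Theta$ induces an isomorphism $\mathcal E\to\mathcal E(B)$. ∎
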